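\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Generic Welfare Losses in Auctions\\ with Data-Driven Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jehiel and Mierendorff study auctions in which a share $\lambda$ of the bidders is rational and the others form beliefs from past bids and ex-post values. For two bidders and at least three ex-post values, they show that no smooth auction is exactly efficient on a residual set of priors. We prove that, for any number of bidders and any number of ex-post values, there is an open and dense set of priors on which auctions cannot even approach efficiency. Every equilibrium of every auction with monotone losing payments loses at least $c\lambda(1-\lambda)$, where $c>0$ depends only on the prior. No smoothness is required. If types are affiliated but not independent, the bound holds for all mechanisms without subsidies. We also show that the case of two ex-post values depends on the topology on priors, and that general mechanisms with subsidies generically achieve exact efficiency.

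\smallskip
\noindent\textbf{Keywords}: Data-Driven Equilibrium, Auctions, Welfare Loss, Affiliation\\
\textbf{JEL Classification Numbers:} D44, D82, D90
\end{abstract}

\section{Introduction}

With private values and rational bidders, the second-price auction is efficient however the bidders' signals are correlated. \citet{JM}, henceforth JM, show that this conclusion is sensitive to how beliefs are formed. In their model some bidders learn from records of earlier auctions. The records contain bids and realized values, but no signals. If signals are correlated, a bidder's realized value is correlated in these records with her opponent's bid. A bidder who takes this relation at face value behaves as if values were interdependent. She bids differently from a rational bidder with the same signal, and the object is sometimes misallocated.

The main theorem of JM says that a different auction does not restore efficiency. With two bidders and at least three possible ex-post values, there is a residual set of priors for which no smooth auction-like mechanism has an efficient equilibrium. JM leave open the case of two ex-post values, conjecture that their argument extends to more bidders, and ask what general mechanisms can achieve.\footnote{See Theorem 1, Remarks 1 and 2, and Section 5.3 of JM. All references to their statements are to the version arXiv:2107.00640.} Their theorem also leaves open whether the inefficiency matters. A residual set may have empty interior, and the absence of an efficient auction is compatible with a sequence of auctions whose losses vanish.

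Our main result, Theorem \ref{thm:main}, excludes these possibilities. For any number $N\ge2$ of bidders and any number $K\ge2$ of ex-post values, there is an open and dense set of priors on which the welfare loss is at least $c\lambda(1-\lambda)$. Here $\lambda$ is the share of rational bidders, and $c>0$ is independent of the auction, the equilibrium and $\lambda$. Payments may be discontinuous and unbounded, and bidders may randomize. Of the restrictions that JM place on payments we keep two: payments are non-negative, and a loser does not pay less by bidding more. The second is not needed to rule out exact efficiency.

JM proceed by showing that generically only the second-price auction is efficient among rational bidders. Their argument needs many types with the same expected value, and hence $K\ge3$. We start from a small perturbation of the prior under which rational types with low values alternate between two beliefs. One of the two is tilted toward the belief of a data-driven bidder. Revenue equivalence holds for each belief separately. By linearity, it then also determines what a data-driven bidder expects to pay. She faces approximately the prices of a second-price auction, and at these prices she deviates.

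In Section \ref{sec:discussion} we ask whether the result extends to all correlated priors and to all mechanisms. Under affiliation it does: either types are independent and the second-price auction is efficient, or the bound holds for every mechanism without subsidies, with arbitrary messages (Theorem \ref{thm:aff}). Without affiliation, both extensions fail. For $K=2$, efficient smooth auctions exist on a set of priors that is open in the $C^1$ topology. For $K\ge3$, in contrast, inefficiency remains generic among smooth priors (Theorem \ref{thm:smooth}). Finally, one additional binary message can restore efficiency on an open set of priors, and with subsidies general mechanisms do so on an open and dense set (Propositions \ref{prop:bit} and \ref{prop:general}).

\subsection*{Related literature}

The model, the solution concept and the observation that data-driven bidders misbid in the second-price auction are due to JM, who build on \citet{Jehiel2005}. Their genericity argument adapts \citet{GH}, which concerns surplus extraction in the tradition of \citet{CM} and \citet{MR}. We do not use these results.

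Several ideas in our proofs have precedents. We use the revenue equivalence argument of \citet{Myerson}. That incentive compatibility for several nearby beliefs pins down payments is known from \citet{LRS} and \citet{JMM}. There the designer must cater to a set of beliefs, whereas here she knows the prior exactly. That bounds on transfers make auction design continuous in the prior goes back to \citet{Robert}. The efficient auction for $K=2$ uses a single-crossing condition similar to that of \citet{KM} for all-pay auctions.

Eliciting beliefs by scoring rules follows \citet{JPZ}, and JM suggest this approach for their model. With continuous types, \citet{MPZJ} obtain approximate implementation in this way. Proposition \ref{prop:general} obtains exact implementation because the scoring rule is needed only to separate rational from data-driven bidders.

\section{Model}\label{sec:model}

We use the model of JM, with $N\ge2$ bidders and mixed strategies.

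\paragraph{Mechanisms}
A mechanism specifies standard Borel message spaces $B_i$, winning probabilities $q_i(b)\ge0$ with $\sum_iq_i(b)\le1$, and payments $p_i(b)$ that are bounded below. These functions are measurable. Each $B_i$ contains a message ``abstain'', which yields $q_i=p_i=0$. The mechanism is \emph{subsidy-free} if $p_i\ge0$ for all $i$.

\paragraph{Valuations}
The possible ex-post values are $0=v^1<\dots<v^K=1$, with $K\ge2$. A type is a distribution $\theta=(\theta^1,\dots,\theta^K)$ over these values. The set of types is the simplex $\Theta$, with vertices $e_1,\dots,e_K$. Given the profile of types, bidder $i$'s ex-post value $v_i$ has distribution $\theta_i$. Her \emph{interim value} is $w_i=w(\theta_i)=\sum_k\theta_i^kv^k$.

Let $\nu$ denote the uniform probability measure on $\Theta$ and on its powers. A \emph{prior} is a continuous and strictly positive density $f$ on $\Theta^N$ with respect to $\nu$. The set $\mathcal P$ of priors carries the supremum norm, and $\mathcal P^{\rm sym}$ is the subset of symmetric priors.

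When a bidder $i$ is fixed, we suppress her index and write her type as the first argument of $f$. Her opponents' types are $\omega\in\Omega=\Theta^{N-1}$, their highest interim value is $y(\omega)$, and their lowest profile is $\omega_0=(e_1,\dots,e_1)$. We put
\[
F(z)=\nu(y<z),\qquad R(z)=\int_0^zu\,dF(u).
\]
The function $F$ is absolutely continuous and strictly increasing on $[0,1]$. For $0<z\le v^2$, the sets $\{w<z\}$ are homothetic simplices. On this range $F(z)$ is therefore proportional to $z^\alpha$, where $\alpha=(K-1)(N-1)$, and $R(z)=\frac{\alpha}{\alpha+1}zF(z)$.

\paragraph{Rational and Misspecified Bidders}
Independently of everything else, each bidder is rational ($s=r$) with probability $\lambda\in(0,1)$ and misspecified, or data-driven, ($s=m$) otherwise. A \emph{generalized type} is a pair $t=(\theta,s)$, and we write $w(t)=w(\theta)$.

A rational bidder uses the conditional density $f(\omega|\theta)$. A misspecified bidder combines $\theta$ with the distribution of the opponents' messages conditional on her own ex-post value. Conditional on $v_i=v^k$, these messages are sent by types with density
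\[
h_k(\omega)=\frac{\int\theta^kf(\theta,\omega)\,d\nu(\theta)}{\E_f[\theta_i^k]}.
\]
Given the opponents' strategies, let $Q_b(\omega)$ and $P_b(\omega)$ be the winning probability and the expected payment from message $b$ when their types are $\omega$. Type $t$ evaluates $b$ by
\begin{equation}\label{eq:U}
U_t(b)=\int(a_tQ_b-g_tP_b)\,d\nu,
\end{equation}
where
\[
g_{\theta,r}=f(\cdot|\theta),\quad a_{\theta,r}=w(\theta)f(\cdot|\theta),\qquad
g_{\theta,m}=\sum_k\theta^kh_k,\quad a_{\theta,m}=\sum_k\theta^kv^kh_k.
\]
Let $\Gamma(f)=\max f/\min f$. Each $h_k$ is an average of the densities $f(\cdot|\theta)$. Hence, for any $\Gamma\ge\Gamma(f)$,
\begin{equation}\label{eq:bounds}
1/\Gamma\le g_t\le\Gamma,\qquad w(t)/\Gamma\le a_t\le\Gamma w(t).
\end{equation}

\paragraph{Equilibrium}
A \emph{(Data-Driven) Equilibrium} is a profile of measurable mixed strategies in which each generalized type $t$ of each bidder puts probability one on maximizers of \eqref{eq:U}. Its \emph{loss} is
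\[
\Lambda=\E_f\Big[\max_iw_i-\sum_iq_i(b)w_i\Big],
\]
and it is \emph{efficient} if $\Lambda=0$.

\begin{defn}
A class of mechanisms has a \emph{welfare gap} at $f$ if there is $c>0$ with the following property. For every prior $f'$ with $\|f'-f\|_\infty<c$ and every $\lambda\in(0,1)$, every equilibrium of every mechanism in the class satisfies
\[
\Lambda\ge c\lambda(1-\lambda).
\]
\end{defn}

The priors at which a given class has a welfare gap form an open set.

\section{The Second-Price Auction}\label{sec:spa}

We first isolate the distortion that drives our results. Fix a bidder and define
\begin{equation}\label{eq:kappa}
\kappa_k=\frac{h_k(\omega_0)}{h_1(\omega_0)},\qquad \kappa=\kappa_K,\qquad
g=\frac{f(e_1,\cdot)}{f(e_1,\omega_0)},\qquad h=\frac{h_1}{h_1(\omega_0)}.
\end{equation}
Thus $g$ and $h$ are the beliefs of the lowest rational and the lowest misspecified type, scaled to equal one at $\omega_0$. Let $H_k(z)=\int_{y<z}h_k\,d\nu$, and let $\bar\theta(z)=(1-z)e_1+ze_K$, a type with interim value $z$.

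Suppose that the opponents bid their interim values in a second-price auction. Type $t$ then expects from a bid $z$ the payoff
\[
S_t(z)=\int_{y<z}(a_t-y\,g_t)\,d\nu.
\]
For small $z$, the misspecified type $\bar\theta(z)$ believes that the object is worth about $\kappa z$ when all other bids are low. This gives the following variant of Lemma 6 in JM. Proofs not given in the text are in Appendix \ref{app}.

\begin{prop}\label{prop:spa}
If $\kappa\ne1$, there are $z^*,z'\in(0,1)$ such that the type $t^*=(\bar\theta(z^*),m)$ has $S_{t^*}(z')>S_{t^*}(z^*)$.
\end{prop}

The condition $\kappa\ne1$ is open. It is also dense:

\begin{lem}\label{lem:kappa}
There is a symmetric polynomial prior $f^\dagger$ such that, for every prior $f$, the prior $(1-\tau)f+\tau f^\dagger$ has $\kappa\ne1$ for all but at most two $\tau\in[0,1]$.
\end{lem}

\section{Auction-like Mechanisms}\label{sec:main}

\begin{defn}
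An \emph{auction} is a subsidy-free mechanism in which $B_i\subset\mathbb R\cup\{-\infty\}$, abstention is the bid $-\infty$, and
\[
q_i(b)=1\ \text{ if }b_i>\max_{j\ne i}b_j,\qquad q_i(b)=0\ \text{ if }b_i<\max_{j\ne i}b_j.
\]
It is \emph{monotone} if each $p_i(\cdot,b_{-i})$ is weakly increasing on the set of losing bids $\{b_i<\max_{j\ne i}b_j\}$.
\end{defn}

Ties may be broken in any way, and the winner's payment is an arbitrary non-negative function of the bids. A handicap can be removed by relabeling bids. In particular, every smooth auction-like mechanism of JM is a monotone auction.

Let $\mathcal G$ be the set of priors at which monotone auctions have a welfare gap. Let $\mathcal I$ be the set of priors for which no auction, monotone or not, has an efficient equilibrium for any $\lambda\in(0,1)$. We write $\mathcal I^\circ$ for its interior in $\mathcal P$.

\begin{thm}\label{thm:main}
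Let $N\ge2$ and $K\ge2$. On an open and dense set of priors, no auction has an efficient equilibrium and monotone auctions have a welfare gap. Formally, $\mathcal G\cap\mathcal I^\circ$ is open and dense in $\mathcal P$, and its intersection with $\mathcal P^{\rm sym}$ is open and dense in $\mathcal P^{\rm sym}$.
\end{thm}

\begin{rem}[Coordinates]
We define priors on the simplex, as JM do in their Section 2. They state their Theorem 1 for densities in coordinates $(w,x)\in[0,1]^{K-1}$. The two conventions agree for $K=2$. For $K\ge3$, Remark \ref{rem:cube} shows that $\mathcal I^\circ$ is dense under the second convention as well.
\end{rem}

\begin{rem}[The lowest value]
As in JM, the lowest value is zero and payments are non-negative. We use these assumptions together: they force types with low values to make small expected payments. The constant $c$ comes from a compactness argument and is not explicit.
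\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

Openness holds by definition, so we need to prove density.

\paragraph{Limits of Almost Efficient Equilibria}
Along a sequence of mechanisms, payments may concentrate on ever smaller events. We therefore describe limits of payments by measures. Write $\ip{\mu}{\phi}=\int\phi\,d\mu$ and $A_t(z)=\int_{y<z}a_t\,d\nu$.

A \emph{payment scheme} for a bidder under $f$ assigns to each generalized type $t$ a finite non-negative Borel measure $\mu_t$ on $\Omega$ such that, for all $t$ and $t'$,
\begin{equation}\label{eq:IC}
A_t(w(t))-\ip{\mu_t}{g_t}\ \ge\ \max\big\{0,\ A_t(w(t'))-\ip{\mu_{t'}}{g_t}\big\}.
\end{equation}
These are the participation and incentive constraints for the efficient allocation. By \eqref{eq:bounds}, they imply
\begin{equation}\label{eq:mass}
\mu_t(\Omega)\le\Gamma(f)^2\,w(t)F(w(t)).
\end{equation}
The scheme is \emph{pooled} if $\mu_t$ depends only on $w(t)$. It is \emph{$(\rho,\eta)$-monotone} if $\ip{\mu_t}{\phi}\le\ip{\mu_{t'}}{\phi}$ whenever $w(t)<w(t')\le\eta$ and $\phi\ge0$ is continuous and vanishes on $\{y\le\rho\}$.

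\begin{lem}\label{lem:limit}
\begin{enumerate}
\item[(a)] If subsidy-free mechanisms have no welfare gap at $f$, every bidder has a payment scheme under $f$.
\item[(b)] For all $\rho\in(0,1)$ and $\Gamma>1$ there is $\eta=\eta(\rho,\Gamma)>0$ such that, if $f\notin\mathcal G$ and $\Gamma(f)<\Gamma$, every bidder has a $(\rho,\eta)$-monotone payment scheme under $f$.
\item[(c)] If $f\notin\mathcal I^\circ$, every bidder has a pooled payment scheme under $f$.
\end{enumerate}
\end{lem}

It is important that $\eta$ depends on the prior only through $\Gamma$, since we will choose $\eta$ before perturbing the prior.

\paragraph{Revenue Equivalence}
We use revenue equivalence in the following discrete form.

\begin{lem}\label{lem:RE}
Let $0\le z_0<\dots<z_n\le1$, with $z_0\le\Delta$ and $z_{l+1}-z_l\le\Delta$. Let $\xi\ge0$, and let $X_0,\dots,X_n$ satisfy $0\le X_0\le z_0F(z_0)$ and
\[
z_lF(z_l)-X_l\ge z_lF(z_{l'})-X_{l'}-\xi\qquad\text{whenever }|l-l'|=1.
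\]
Then $|X_l-R(z_l)|\le\Delta\cdot F(z_l)+l\xi$ for all $l$.
\end{lem}

\paragraph{The Perturbation}
Let $f_0$ be any prior, and consider bidder 1. By Lemma \ref{lem:kappa}, we may assume $\kappa\ne1$. All changes to the prior below preserve symmetry.

We first flatten $f_0$ near the lowest type. Let $\zeta:[0,1]\to[0,1]$ be continuous, zero on $[0,\rho]$, and one on $[2\rho,1]$. Put $T(\theta)=e_1+\zeta(w(\theta))(\theta-e_1)$, and let $f$ be the prior proportional to $f_0(T(\theta_1),\dots,T(\theta_N))$. As $\rho\to0$, the map $T$ converges uniformly to the identity. Fix $\rho$ so that $f$ is as close to $f_0$ as desired and still has $\kappa\ne1$.

From now on, $g,h,h_k$ and $\kappa$ refer to $f$, and we put $D=h-g$. None of the functions $f,g,h_k,D$ changes if an argument with interim value at most $\rho$ is replaced by $e_1$. In particular,
\begin{equation}\label{eq:flat}
g=h=1,\quad D=0,\quad h_K=\kappa h_1(\omega_0)\qquad\text{on }\{y\le\rho\}.
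\end{equation}

Let $\Gamma=2\Gamma(f)$ and $0<\eps<\min\{\rho,v^2,\eta(\rho,\Gamma)\}$. Let $n$ be a multiple of $8$, and put $z_l=l\eps/n$ for $l=0,\dots,n$. Choose a continuous $\chi:[0,1]\to[0,1]$ with $\chi(z_l)=0$ for even $l$ and $\chi(z_l)=1$ for odd $l$. Define the prior
\[
\tilde f\ \propto\ f+\eps f(e_1,\omega_0)\sum_{j=1}^N\chi(w_j)D(\theta_{-j}).
\]
Constants in $O(\cdot)$ depend only on $f$. We write $o(1)$ for terms that vanish as $n\to\infty$ with $\eps$ fixed, uniformly in $l$ and in the payment scheme. We have $\|\tilde f-f\|_\infty=O(\eps)$. For small $\eps$, therefore, $\tilde f$ is positive and $\Gamma(\tilde f)<\Gamma$, whatever the value of $n$.

Under $\tilde f$, the belief of a rational bidder 1 with $w_1\le\rho$ is proportional to
\begin{equation}\label{eq:belief}
g^*+\eps\chi(w_1)D,\qquad\text{where}\quad g^*=g+\eps\sum_{j\ge2}\chi(w_j)D(e_1,\theta_{-\{1,j\}}).
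\end{equation}
This function equals one on $\{y\le\rho\}$. Along the grid, beliefs thus alternate between $g^*$ and $g^*+\eps D$. Their span contains $g^*+D=h+O(\eps)$, which is almost the belief of a low misspecified type.

\paragraph{Payments Expected by the Misspecified Type}
Suppose that $\tilde f\notin\mathcal G\cap\mathcal I^\circ$. By Lemma \ref{lem:limit}, bidder 1 has a payment scheme under $\tilde f$ that is pooled or $(\rho,\eps)$-monotone. Let $\mu_l^s$ be the measure it assigns to $(\bar\theta(z_l),s)$.

\begin{lem}\label{lem:prices}
For any such scheme,
\begin{enumerate}
\item[(a)] $\ip{\mu_l^r}{g^*+D}\le R(z_l)+o(1)$ for every odd $l$;
\item[(b)] $\ip{\mu_l^m}{g^*+D}\ge R(z_l)-o(1)$ for some $l\in[n/4,n/2]$.
\end{enumerate}
\end{lem}

In words, some misspecified type expects to pay at least what she would pay in a second-price auction, and she can obtain other allocations for no more than their second-price cost.

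\paragraph{A Profitable Deviation}
Take $l$ as in Lemma \ref{lem:prices}(b), and put $z=z_l\in[\eps/4,\eps/2]$ and $t=(\bar\theta(z),m)$. Let $\beta=\min\{\kappa,2\}$, and choose an odd $l'$ with $|z_{l'}-\beta z|\le\eps/n$. Passing from $f$ to $\tilde f$ changes each $h_k$ by $O(\eps)$. By \eqref{eq:flat} and $z\le\eps$, the functions $a_t$ and $g_t$ under $\tilde f$ satisfy
\[
\frac{a_t}{h_1(\omega_0)}=z(\kappa+O(\eps))\ \text{ on }\{y\le\rho\},\qquad
\frac{g_t}{h_1(\omega_0)}=g^*+D+O(\eps)\ \text{ on }\Omega.
\]
By \eqref{eq:mass}, both $\mu_l^m$ and $\mu_{l'}^r$ have mass $O(\eps F(\eps))$. Hence the gain of $t$ from imitating $(\bar\theta(z_{l'}),r)$, divided by $h_1(\omega_0)$, is at least
\[
\kappa z\big(F(\beta z)-F(z)\big)-\big(R(\beta z)-R(z)\big)-O(\eps^2F(\eps))-o(1).
\]
Since $F$ is a power function on $[0,\eps]$, the first two terms add up to
\[
\int_z^{\beta z}(\kappa z-u)\,dF(u)=c_0\,zF(z)\ge c_0\,4^{-\alpha-1}\eps F(\eps),\qquad
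c_0=\int_1^\beta(\kappa-u)\,\alpha u^{\alpha-1}du.
\]
Here $c_0>0$ both for $\kappa>1$ and for $\kappa<1$. For every sufficiently small $\eps$, the gain is therefore positive once $n$ is large. This contradicts \eqref{eq:IC}, so $\tilde f\in\mathcal G\cap\mathcal I^\circ$. Since $\|\tilde f-f\|_\infty=O(\eps)$, Theorem \ref{thm:main} follows. \qed

\section{Discussion and Extensions}\label{sec:discussion}

Subsection \ref{sub:aff} replaces genericity by an explicit condition and allows arbitrary messages. Subsection \ref{sub:smooth} considers smooth priors. Subsection \ref{sub:general} describes what general mechanisms can achieve.

\subsection{Affiliated Types}\label{sub:aff}

Whatever the message space, rational and misspecified types with low values can imitate each other. This alone restricts the prior. Recall $g$, $h$ and $\kappa_k$ from \eqref{eq:kappa}.

\begin{prop}\label{prop:corner}
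If $\kappa_k\notin[\min_\Omega h/g,\ \max_\Omega h/g]$ for some bidder and some $k$, then subsidy-free mechanisms have a welfare gap at $f$.
\end{prop}

For the intuition, suppose $\kappa_k<\min h/g$. Relative to the benefit of winning, every payment then looks more costly to a low misspecified type than to a low rational type. The misspecified type must be charged less, and the rational type prefers her terms.

Order $\Theta$ by first-order stochastic dominance. In the coordinates $(\sum_{l\ge k}\theta^l)_{k=2}^K$, it is a sublattice of $\mathbb R^{K-1}$. Following \citet{MW}, we call $f$ \emph{affiliated} if
\begin{equation}\label{eq:aff}
f(x\vee x')f(x\wedge x')\ge f(x)f(x')\qquad\text{for all }x,x'\in\Theta^N.
\end{equation}
For $K=2$, this is the usual affiliation of interim values.

\begin{thm}\label{thm:aff}
Let $N\ge2$, $K\ge2$, and let $f$ be affiliated. If types are independent, the second-price auction has an efficient equilibrium. Otherwise, subsidy-free mechanisms have a welfare gap at $f$.
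\end{thm}

\subsection{Smooth Priors}\label{sub:smooth}

The perturbation in Theorem \ref{thm:main} is small in the uniform topology, which is the topology used by JM, but it has large derivatives. If derivatives must also be close, the cases $K=2$ and $K\ge3$ differ.

\begin{thm}\label{thm:smooth}
Let $N\ge2$.
\begin{enumerate}
\item[(a)] Let $K\ge3$, and let $\ell\ge0$ be an integer. Every $C^\ell$ prior is the $C^\ell$ limit of polynomial priors in $\mathcal I^\circ$, which can be chosen symmetric if the prior is symmetric.
\item[(b)] Let $K=2$. There is a set of $C^1$ priors, open in the $C^1$ topology and containing symmetric priors, each of which admits an auction with an equilibrium that is efficient for every $\lambda$. Bids lie in $[0,1]$, and payments are continuously differentiable and weakly increasing in the own bid.
\end{enumerate}
\end{thm}

The auction in (b) is an all-pay auction in which the marginal cost of a bid depends on the opponents' bids. With $K=2$, each bid has to satisfy only two first-order conditions, and this dependence can satisfy both. For $N=2$, it is a smooth auction-like mechanism in the sense of JM. By Lemma \ref{lem:kappa} and Proposition \ref{prop:spa}, the open set includes priors under which truthful bidding fails in the second-price auction.

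Together with Theorem \ref{thm:main}, this answers the question in Remark 1 of JM. For $K=2$, the priors that admit an efficient smooth auction are nowhere dense in the uniform topology, but they contain a non-empty $C^1$-open set.

\subsection{General Mechanisms}\label{sub:general}

In view of Theorem \ref{thm:aff}, one might expect Theorem \ref{thm:main} to hold for all subsidy-free mechanisms. It does not. It can be enough to let each bidder choose between two payment rules.

\begin{prop}\label{prop:bit}
Let $N=K=2$. There is an open subset of $\mathcal P$, containing symmetric priors, on which every prior admits a subsidy-free mechanism with an equilibrium that is efficient for every $\lambda$. Apart from abstention, its messages lie in $[0,1]\times\{r,m\}$.
\end{prop}

If the designer can also pay subsidies, the generic conclusion is reversed. For the efficient allocation rule, this answers the question in Section 5.3 of JM.

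\begin{prop}\label{prop:general}
Let $N\ge2$ and $K\ge2$. On an open and dense subset of $\mathcal P$, and of $\mathcal P^{\rm sym}$, every prior admits a direct mechanism with bounded payments in which truth-telling is an efficient equilibrium for every $\lambda$.
\end{prop}

By Theorem \ref{thm:aff}, subsidies are necessary for this on a non-empty open set of priors.

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Proposition \ref{prop:spa}}

The functions $H_1$ and $H_K$ are absolutely continuous and vanish at zero. They are not identical, since $H_K(z)/H_1(z)\to\kappa$ as $z\to0$. So there is $z^*\in(0,1)$ at which they have different derivatives. We have $a_{t^*}=z^*h_K$ and $g_{t^*}=(1-z^*)h_1+z^*h_K$, and hence
\[
S_{t^*}'(z^*)=z^*(1-z^*)\big(H_K'(z^*)-H_1'(z^*)\big)\ne0.
\]
Choose $z'$ close to $z^*$ on the appropriate side. \qed

\subsection{Proof of Lemma \ref{lem:kappa}}

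Let $f^\dagger\propto1+\prod_jw_j^n$. Under this prior,
\[
\frac1{h_k(\omega_0)}=1+\frac{\E_\nu[\theta^kw^n]}{\E_\nu[\theta^k]}\,\big(\E_\nu[w^n]\big)^{N-1}.
\]
As $n\to\infty$, the normalized measure $w^n\,d\nu$ concentrates at $e_K$, so $\E_\nu[\theta^1w^n]/\E_\nu[\theta^Kw^n]\to0$. Fix $n$ so large that $f^\dagger$ has $\kappa<1$. For the prior $(1-\tau)f+\tau f^\dagger$, clearing denominators turns $\kappa=1$ into a polynomial equation of degree at most two in $\tau$. This equation fails at $\tau=1$. \qed

\subsection{Proof of Lemma \ref{lem:limit}}

In each case there are priors $f_n\to f$, shares $\lambda_n$, and equilibria of mechanisms in the relevant class with $\Lambda_n/(\lambda_n(1-\lambda_n))\to0$. In case (c) we have $\Lambda_n=0$. Let $\Gamma>\Gamma(f)$; we may assume $\Gamma(f_n)<\Gamma$ for all $n$. Write $\bar Q_b^n=\int Q_b^n\,d\nu$ and $\bar P_b^n=\int P_b^n\,d\nu$. A best response $b$ of type $t$ is at least as good as abstention, so \eqref{eq:bounds} gives
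\begin{equation}\label{eq:Pbound}
\bar P_b^n\le\Gamma^2w(t)\bar Q_b^n.
\end{equation}

\textbf{Part (a).} Fix a bidder $i$. The realized loss is at least $|w_i-y|\,|q_i-\one_{y<w_i}|$. Conditional on either value of $s_i$, the expected loss is at most $\Lambda_n/(\lambda_n(1-\lambda_n))$. Moreover, $f_n\ge1/\Gamma$, and $\nu(|w_i-y|<\delta)\to0$ as $\delta\to0$. It follows that, for $s\in\{r,m\}$,
\begin{equation}\label{eq:conv}
\E\,\big\|Q_b^n-\one_{y<w(\theta)}\big\|_{L^1(\nu)}\to0,
\end{equation}
where $\theta$ is drawn from $\nu$ and $b$ from the $n$th equilibrium strategy of $(\theta,s)$.

Given $t=(\theta,s)$, restrict this expectation to balls around $\theta$ that shrink sufficiently slowly. We obtain types $t_n=(\theta_n,s)$ and best responses $b_n(t)$ of $t_n$ such that
\begin{equation}\label{eq:select}
\theta_n\to\theta,\qquad Q^n_{b_n(t)}\to\one_{y<w(t)}\ \text{ in }L^1(\nu).
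\end{equation}
By \eqref{eq:Pbound}, the non-negative measures $P^n_{b_n(t)}\,d\nu$ have mass at most $\Gamma^2$. They therefore lie in a weak$^*$ compact set. Let $\mu_t$ be their limit along a free ultrafilter on $\mathbb N$, the same for all $t$.

The functions $a_{t_n}$ and $g_{t_n}$, computed under $f_n$, converge uniformly to $a_t$ and $g_t$, computed under $f$. Type $t_n$ weakly prefers $b_n(t)$ to $b_n(t')$ and to abstention. Passing to the limit gives \eqref{eq:IC}.

\textbf{Part (b).} In an auction, $\bar Q_b^n$ is weakly increasing in $b$. By \eqref{eq:select}, $w(t)<w(t')$ thus implies $b_n(t)<b_n(t')$ for large $n$. Put
\[
z=\frac{\rho}{4\Gamma^4},\qquad\gamma=\frac{\rho F(z)}{2\Gamma^2},
\]
and choose $\eta>0$ with $\nu(w\le\eta)<\gamma$. Let $w(t')\le\eta$. We claim that, for large $n$, every best response of an opponent $j$ with $w_j\ge\rho$ exceeds $b_n(t')$.

Apply \eqref{eq:select} and \eqref{eq:Pbound} to a type of bidder $j$ with interim value $z$. This gives bids of $j$ with $\bar Q^n\to F(z)$ and $\limsup\bar P^n\le\Gamma^2zF(z)$. By \eqref{eq:bounds}, these bids give every type of $j$ with $w_j\ge\rho$ a payoff of at least $(\rho/\Gamma-\Gamma^3z)F(z)-o(1)$, uniformly in the type. This exceeds $\Gamma\gamma$ for large $n$. The payoff from any bid is at most $\Gamma\bar Q^n$. So all best responses of these types have $\bar Q^n\ge\gamma$.

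On the other hand, a bid $b_j\le b_n(t')$ can win only if $b_i\le b_n(t')$, and hence only if $\bar Q^n_{b_i}\le\bar Q^n_{b_n(t')}$. By \eqref{eq:conv}, $\bar Q^n_{b_i}-F(w_i)\to0$ in probability when $\theta_i$ is drawn from $\nu$. The probability of this event therefore has upper limit at most $\nu(w\le\eta)<\gamma$. So all such bids of $j$ have $\bar Q^n<\gamma$ for large $n$, which proves the claim.

Now let $w(t)<w(t')\le\eta$. For large $n$ and $y(\omega)>\rho$, both $b_n(t)$ and $b_n(t')$ are almost surely below the highest opposing bid. Monotonicity gives $P^n_{b_n(t)}(\omega)\le P^n_{b_n(t')}(\omega)$. Integrating against $\phi$ and passing to the limit shows that the scheme is $(\rho,\eta)$-monotone.

\textbf{Part (c).} Now the expectation in \eqref{eq:conv} is zero. So there is a set $\Theta'$ of full measure such that, for all $\theta\in\Theta'$, $s$ and $n$, type $(\theta,s)$ has a best response with $Q_b^n=\one_{y<w(\theta)}$ almost everywhere.

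The monotone function $b\mapsto\bar Q_b^n$ takes at most countably many values more than once. Remove from $\Theta'$ the null set on which $F(w(\theta))$ is such a value for some $n$. For $\theta\in\Theta'$, this best response is then the unique bid $\beta_n(w(\theta))$ with $\bar Q^n=F(w(\theta))$.

By Fubini's theorem, $\Theta'\cap\{w=z\}$ is dense in $\{w=z\}$ for almost every $z$. For each $z\in[0,1]$, fix a sequence $z_n\to z$ of values with this property. Every $\theta$ with $w(\theta)=z$ is a limit of points with interim values $z_n$, as one sees by moving $\theta$ toward $e_1$ or $e_K$. It is thus also a limit of points $\theta_n\in\Theta'$ with $w(\theta_n)=z_n$. Hence $b_n(t)=\beta_n(z_n)$ satisfies \eqref{eq:select} for all $t$ with $w(t)=z$. The resulting scheme is pooled. \qed

\subsection{Proof of Lemma \ref{lem:RE}}

Put $d_l=F(z_{l+1})-F(z_l)$. The constraints between $l$ and $l+1$ give
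\[
z_ld_l-\xi\le X_{l+1}-X_l\le z_{l+1}d_l+\xi.
\]
Since $R(z_{l+1})-R(z_l)\in[z_ld_l,z_{l+1}d_l]$, the two increments differ by at most $\Delta\cdot d_l+\xi$. Both $X_0$ and $R(z_0)$ lie in $[0,\Delta\cdot F(z_0)]$. Summing gives the result. \qed

\subsection{Proof of Lemma \ref{lem:prices}}

By \eqref{eq:belief}, the payoff of $(\bar\theta(z_l),r)$ from imitating a type $t$ with $w(t)\le\eps$ is, up to a positive factor,
\begin{equation}\label{eq:ratpay}
z_lF(w(t))-\ip{\mu_t}{g^*+\eps\chi(z_l)D}.
\end{equation}
Apply Lemma \ref{lem:RE} with $\xi=0$ and $\Delta=2\eps/n$, once to the even and once to the odd grid points. This gives
\begin{equation}\label{eq:own}
\ip{\mu_l^r}{g^*+\eps\chi(z_l)D}=R(z_l)+o(1)\qquad\text{for all }l.
\end{equation}
Let $t$ be any generalized type with $w(t)=z_l$. There are grid points of both parities within $\eps/n$ of $z_l$, and the rational types at these points do not gain by imitating $t$. By \eqref{eq:ratpay}, \eqref{eq:own} and the uniform continuity of $F$ and $R$,
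\begin{equation}\label{eq:cross}
\ip{\mu_t}{g^*}\ge R(z_l)-o(1),\qquad\ip{\mu_t}{g^*+\eps D}\ge R(z_l)-o(1).
\end{equation}

For (a), write $g^*+D=\eps^{-1}(g^*+\eps D)-(\eps^{-1}-1)g^*$. Apply \eqref{eq:own} to the first term and \eqref{eq:cross} to the second.

For (b), by \eqref{eq:cross} it suffices to find $l\in[n/4,n/2]$ with $\ip{\mu_l^m}{D}\ge-o(1)$. Subtracting \eqref{eq:own} from the second inequality in \eqref{eq:cross} gives
\[
\ip{\mu_l^r}{D}\ge-o(1)\qquad\text{for even }l.
\]
If the scheme is pooled, any even $l$ in the range will do.

Suppose instead that the scheme is $(\rho,\eps)$-monotone. The positive and negative parts $D^+$ and $D^-$ vanish on $\{y\le\rho\}$. Hence $\ip{\mu_l^r}{D^-}$ is weakly increasing in $l$, and by \eqref{eq:mass} it is bounded independently of $n$. Among the $n/8$ odd numbers in $[n/4,n/2]$ there is thus an $l$ with $\ip{\mu^r_{l+1}-\mu^r_{l-1}}{D^-}=o(1)$. Monotonicity, applied now to the misspecified type at $z_l$, gives
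\[
\ip{\mu_l^m}{D}\ge\ip{\mu^r_{l-1}}{D^+}-\ip{\mu^r_{l+1}}{D^-}=\ip{\mu^r_{l-1}}{D}-o(1)\ge-o(1).
\]
This proves (b). \qed

\subsection{Proof of Proposition \ref{prop:corner}}

Suppose there is no welfare gap, and take a payment scheme from Lemma \ref{lem:limit}(a). We show that every $\kappa_k$ lies in the stated interval. This is clear for $\kappa_1=1=h(\omega_0)/g(\omega_0)$.

Fix $k\ge2$. Let $t_z^s=\big((1-z/v^k)e_1+(z/v^k)e_k,\,s\big)$, a type with interim value $z$, and let $\mu_z^s$ be its measure. Put $g^r=g$ and $g^m=h/\kappa_k$. Divide payoffs by $f(\omega_0|e_1)$ if $s=r$, and by $h_k(\omega_0)$ if $s=m$.

As $\eps\to0$, the set $\{y<\eps\}$ shrinks to $\omega_0$. By continuity of $f$ and by \eqref{eq:mass}, the payoff of $t_z^s$ from imitating $t'$ is
\[
zF(w(t'))-\ip{\mu_{t'}}{g^s}+o(\eps F(\eps)),
\]
uniformly over $z\le\eps$ and $w(t')\le\eps$. Also, $\mu_0^s=0$. For fixed $n$, Lemma \ref{lem:RE} on the grid $z_l=l\eps/n$ yields
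\[
|\ip{\mu_\eps^s}{g^s}-R(\eps)|\le\eps F(\eps)/n+o(\eps F(\eps)).
\]
Since $n$ is arbitrary and $R(\eps)=\frac\alpha{\alpha+1}\eps F(\eps)$ for small $\eps$, we obtain
\[
\frac{\ip{\mu_\eps^r}{g}}{R(\eps)}\to1,\qquad\frac{\ip{\mu_\eps^m}{h}}{R(\eps)}\to\kappa_k.
\]
The types $t_\eps^r$ and $t_\eps^m$ receive the same allocation and do not gain by imitating each other. Therefore
\[
\liminf_{\eps\to0}\frac{\ip{\mu_\eps^m}{g}}{R(\eps)}\ge1,\qquad
\liminf_{\eps\to0}\frac{\ip{\mu_\eps^r}{h}}{R(\eps)}\ge\kappa_k.
\]
The measures are non-negative. The two statements about $\mu_\eps^m$ thus give $\kappa_k\ge\min h/g$, and those about $\mu_\eps^r$ give $\kappa_k\le\max h/g$. \qed

\subsection{Proof of Theorem \ref{thm:aff}}

If types are independent, all $h_k$ and all $f(\cdot|\theta)$ coincide. Misspecified types then have the same payoffs as rational types, and truthful bidding is an equilibrium of the second-price auction.

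Conversely, suppose there is no welfare gap, and fix a bidder. We show that her type $\theta$ is independent of $\omega$. Since the bidder is arbitrary, $f$ is then a product.

By \eqref{eq:aff}, the ratio $f(\theta,\omega)/f(\theta,\omega_0)$ is weakly increasing in $\theta$. In particular $f(\theta,\omega)\ge g(\omega)f(\theta,\omega_0)$, which implies $h\ge g$. Proposition \ref{prop:corner} now gives $\kappa_k\ge1$ for all $k$. By Bayes' rule, this means
\begin{equation}\label{eq:ratios}
\frac{\E[\theta^k|\omega_0]}{\E[\theta^k]}\ge\frac{\E[\theta^1|\omega_0]}{\E[\theta^1]}\qquad\text{for all }k.
\end{equation}

We use the FKG inequality: if a probability density on a sublattice of a Euclidean space satisfies the inequality in \eqref{eq:aff}, then any two bounded weakly increasing functions have non-negative covariance \citep{KR,MW}. Apply it to the density of $\theta$ given $\omega_0$, the ratio above, and a continuous weakly increasing function $\psi$. This yields
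\begin{equation}\label{eq:fosd}
\E[\psi(\theta)|\omega]\ge\E[\psi(\theta)|\omega_0]\qquad\text{for all }\omega.
\end{equation}

Taking $\psi=-\theta^1$ shows that the right-hand side of \eqref{eq:ratios} is at least one. Both $\E[\theta|\omega_0]$ and $\E[\theta]$ are probability vectors, so they are equal. Hence $\E[w|\omega_0]=\E[w]$. By \eqref{eq:fosd} and continuity, $\E[w|\omega]$ is constant in $\omega$.

The function $w$ is a combination of the coordinates $\sum_{l\ge k}\theta^l$ with strictly positive weights. For any Lipschitz function $\psi$, both $Mw+\psi$ and $Mw-\psi$ are therefore increasing when $M$ is large. Applying \eqref{eq:fosd} to both shows that $\E[\psi(\theta)|\omega]$ is constant. This proves independence. \qed

\subsection{Proof of Theorem \ref{thm:smooth}(a)}

Polynomials are dense in $C^\ell$, and approximations can be symmetrized. By Lemma \ref{lem:kappa}, we may thus assume that $f$ is a polynomial of degree at most $L$ with $\kappa\ne1$ for bidder 1. Take $z^*,z',t^*$ from Proposition \ref{prop:spa}. Let $I$ be the closed interval between $z^*$ and $z'$, and let $\bar h=g_{t^*}$, computed under $f$. This is a polynomial of degree at most $L$.

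Choose an affine path $\vartheta_0$ from $I$ to the relative interior of $\Theta$ with $w(\vartheta_0(z))=z$. Since $K\ge3$, there is a vector $\xi\ne0$ with $\sum_k\xi^k=\sum_k\xi^kv^k=0$. Scale it so that $\vartheta_l(z)=\vartheta_0(z)+l\xi$ lies in $\Theta$ for all $z\in I$ and $l=0,\dots,L+1$. Put
\[
c_l=(-1)^{L+1-l}\binom{L+1}{l},\qquad\chi(\theta)=\frac{(\xi\cdot\theta/|\xi|^2)^{L+1}}{(L+1)!}.
\]
The finite difference $\sum_lc_l\psi(\vartheta_l(z))$ is zero if $\psi$ is a polynomial of degree at most $L$, and it is one if $\psi=\chi$. Consequently, $\hat f=f+\eps\sum_j\chi(\theta_j)\bar h(\theta_{-j})$ satisfies
\begin{equation}\label{eq:span}
\sum_lc_l\hat f(\vartheta_l(z),\cdot)=\eps\bar h\qquad\text{for all }z\in I.
\end{equation}
For small $\eps>0$, let $\tilde f$ be the prior proportional to $\hat f$. It is symmetric if $f$ is, and it converges to $f$ in $C^\ell$ as $\eps\to0$.

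Suppose $\tilde f\notin\mathcal I^\circ$, and let $(\mu_z)_{z\in[0,1]}$ be a pooled scheme for bidder 1. For $z,x\in I$, define
\[
u_l(z,x)=z\int_{y<x}\hat f(\vartheta_l(z),\cdot)\,d\nu-\ip{\mu_x}{\hat f(\vartheta_l(z),\cdot)}.
\]
By \eqref{eq:IC}, $u_l(z,z)=\max_xu_l(z,x)$. By \eqref{eq:mass}, the partial derivative $\partial_1u_l$ is bounded. So $z\mapsto u_l(z,z)$ is Lipschitz, with derivative $\partial_1u_l(z,z)$ almost everywhere.

Let $\bar H(x)=\int_{y<x}\bar h\,d\nu$. By \eqref{eq:span}, $\sum_lc_lu_l(z,x)=\eps\big(z\bar H(x)-\ip{\mu_x}{\bar h}\big)$. Hence $z\bar H(z)-\ip{\mu_z}{\bar h}$ is Lipschitz with derivative $\bar H(z)$ almost everywhere. Integration by parts gives
\[
\ip{\mu_z}{\bar h}=\int_{y<z}y\bar h\,d\nu+\text{constant}\qquad\text{on }I.
\]
Passing from $f$ to $\tilde f$ changes $a_{t^*}$ and $g_{t^*}$ by $O(\eps)$, and the masses of the $\mu_z$ are bounded independently of $\eps$. So the gain of $t^*$ from imitating a type with interim value $z'$ is at least $S_{t^*}(z')-S_{t^*}(z^*)-O(\eps)$, with $S_{t^*}$ computed under $f$. For small $\eps$, this contradicts \eqref{eq:IC}. \qed

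\begin{rem}[Densities on the cube]\label{rem:cube}
Suppose that types are points $(w,x)\in[0,1]^{K-1}$, mapped continuously onto $\Theta$ with first coordinate equal to the interim value, and that $\nu$ is Lebesgue measure. Read $h_k(\omega_0)$ as the average of $h_k$ over $\{y=0\}$. The proofs of Proposition \ref{prop:spa}, Lemma \ref{lem:kappa} and Lemma \ref{lem:limit}(a),(c) then carry over; in the last, one changes the coordinate $w$ directly. So does the proof just given, with polynomials in $(w,x)$ and with $\xi$ pointing in an $x$-direction. Hence $\mathcal I^\circ$ is open and dense in this space of priors too.
\end{rem}

\subsection{Proof of Theorem \ref{thm:smooth}(b)}

Identify a type with its interim value, so that $\Omega=[0,1]^{N-1}$ and $F(z)=z^{N-1}$. For continuous $\phi$, let $[\phi]_z=\int\phi(z\omega/y(\omega))\,d\nu(\omega)$ be the average of $\phi$ over $\{y=z\}$. It is continuous in $z\in[0,1]$, and $\int_{y<b}\phi\,d\nu=\int_0^b[\phi]_z\,dF(z)$. Consider the following conditions, for every bidder $i$ and all $z\in[0,1]$:
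\begin{equation}\label{eq:cond}
\Big|\frac{\partial\log f}{\partial w_i}\Big|<\frac12,\qquad
\min_\Omega\frac{g_{z,m}}{g_{z,r}}<\frac{[h_2]_z}{[g_{z,r}]_z}<\max_\Omega\frac{g_{z,m}}{g_{z,r}}.
\end{equation}
By compactness, they define a $C^1$-open set of priors.

\textbf{Step 1: The auction.} We look for functions $\psi_z\ge0$ on $\Omega$ with
\begin{equation}\label{eq:foc}
\int\psi_zg_{z,r}\,d\nu=[g_{z,r}]_z,\qquad\int\psi_zg_{z,m}\,d\nu=[h_2]_z.
\end{equation}
Given $z_0$, take two smooth non-negative bump functions $\phi$, concentrated near a minimizer and near a maximizer in \eqref{eq:cond}. For $z$ near $z_0$, their ratios $\int\phi g_{z,m}\,d\nu/\int\phi g_{z,r}\,d\nu$ lie strictly on opposite sides of $[h_2]_z/[g_{z,r}]_z$. A combination of the two, with positive coefficients continuous in $z$, therefore solves \eqref{eq:foc} near $z_0$.

Convex combinations of solutions are solutions. A partition of unity thus gives a solution on $[0,1]$ that is a finite sum of smooth non-negative functions of $\omega$, with non-negative coefficients continuous in $z$. Let bidder $i$ pay
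\[
p_i(b)=\int_0^{b_i}z\,\psi_z(b_{-i})\,dF(z)
\]
whether she wins or loses, where an opponent's abstention is counted as a zero bid. This payment has the stated properties.

\textbf{Step 2: Equilibrium.} Suppose the opponents bid their interim values. Type $t=(w,s)$ obtains from bid $b$ the payoff
\[
\int_0^b\Big([a_t]_z-z\int\psi_zg_t\,d\nu\Big)\,dF(z).
\]
We claim that the integrand has the sign of $w-z$ for $z>0$.

For $s=r$, consider the ratio $w[f(w,\cdot)]_z/\int\psi_zf(w,\cdot)\,d\nu$. It equals $z$ at $w=z$, by \eqref{eq:foc}. It is strictly increasing in $w$, because its logarithmic derivative exceeds $1/w-1\ge0$. For $s=m$, we have $a_t=wh_2$. The integrand is then affine in $w$, negative at $w=0$, and zero at $w=z$. This proves the claim.

Hence $b=w$ is optimal and gives a non-negative payoff. Truthful bidding is an efficient equilibrium for every $\lambda$.

\textbf{Step 3: An example.} For $x,x'\in[0,1]$, let
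\begin{equation}\label{eq:J}
J(x,x')=(\cos4\pi x-\cos4\pi x')^2\sum_{l=3}^4\cos(4\pi lx)\cos(4\pi lx').
\end{equation}
This function is symmetric and $J(x,x)=0$. Orthogonality of the cosines gives $\int J(x,x')\,dx=0$. Since $J(1-x,x')=J(x,x')$, also $\int xJ(x,x')\,dx=0$. The functions $\cos3u$ and $\cos4u$ have no common zero. So $J(x,\cdot)$ is never identically zero, and it takes both signs.

Let $f=1+\eps\sum_{i<j}J(w_i,w_j)$. For small $\eps>0$, this is a symmetric prior that satisfies the first condition in \eqref{eq:cond}. For bidder 1, we have $g_{z,m}=h_1=h_2=1+\eps\sum_{1<i<j}J(w_i,w_j)$, and
\[
\frac{g_{z,r}}{h_2}=1+\frac{\eps}{h_2}\sum_{j>1}J(z,w_j).
\]
This ratio takes values above and below one, and it equals one at the point $(z,\dots,z)$ of $\{y=z\}$. The number $[g_{z,r}]_z/[h_2]_z$ is an average of the ratio with full support on $\{y=z\}$. It therefore lies strictly between the minimum and the maximum of the ratio over $\Omega$. Taking reciprocals gives the second condition in \eqref{eq:cond}. \qed

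\subsection{Proof of Proposition \ref{prop:bit}}

Identify types with interim values. The higher reported number wins. Let $y$ be the opponent's number, or zero if he abstains. Message $(z,r)$ pays $y\one_{y<z}$. Message $(z,m)$ pays $C(z)\psi_z(y)$, where
\begin{equation}\label{eq:currency}
\psi_z>0,\qquad\int\psi_zh_k\,dy=\tau_k\quad(k=1,2),\qquad C(z)=\int_0^z\frac{y}{\tau(y)}h_2(y)\,dy.
\end{equation}
Here $\tau_1,\tau_2>0$ are constants and $\tau(y)=(1-y)\tau_1+y\tau_2$.

Suppose the opponent reports truthfully. Among $r$-messages, a rational type optimally reports $z=w$ and obtains a non-negative payoff. Type $(w,m)$ obtains from $(z,m)$ the payoff
\[
\tau(w)\int_0^z\Big(\frac w{\tau(w)}-\frac y{\tau(y)}\Big)h_2\,dy.
\]
Since $y/\tau(y)$ is increasing, this is also maximized at $z=w$, with a value $G(w)\ge0$. The remaining incentive constraints are
\begin{align*}
\Phi^r(w,z)&:=C(z)\int\psi_zg_{w,r}\,dy-\int_0^zy\,g_{w,r}\,dy+\int_z^w(w-y)g_{w,r}\,dy\ge0,\\
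\Phi^m(w)&:=G(w)-\max_z\int_0^z\big(w(1-y)h_2-(1-w)y\,h_1\big)\,dy\ge0.
\end{align*}
We first satisfy them with slack at the symmetric prior
\[
f(w,y)=1+\eps J(w,y)+3\delta(2w-1)(2y-1),
\]
with $J$ as in \eqref{eq:J}. Here $g_{w,r}=f(w,\cdot)$, $h_1=1-\delta(2y-1)$ and $h_2=1+\delta(2y-1)$.

\textbf{Step 1: Choice of $\psi_z$.} The maximum of $J(z,\cdot)$ is positive. It exceeds $\int_0^12uJ(z,zu)\,du$, because $J(z,z)=0$. Since $J(z,y)$ depends on $y$ only through $\cos4\pi y$, the maximum is attained both in $[0,\frac14]$ and in $[\frac34,1]$. Mix two strictly positive continuous probability densities concentrated near these maximizers, so that the mixture $\psi_z$ has mean $1/3$. By compactness, we can let $z\mapsto\psi_z$ be piecewise constant with finitely many values, and find $c_1>0$ such that
\[
\int\psi_z(y)J(z,y)\,dy\ge\int_0^12uJ(z,zu)\,du+c_1\qquad\text{for all }z.
\]
Then \eqref{eq:currency} holds with $\tau_1=1+\delta/3$ and $\tau_2=1-\delta/3$.

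\textbf{Step 2: Rational types.} Let $\delta=0$, so that $C(z)=z^2/2$. Since $J$ is Lipschitz, there is a constant $M$, independent of $\eps$, with
\[
\Phi^r(w,z)\ge\tfrac12(w-z)^2+\eps\Big(\tfrac12c_1z^2-Mz^2|w-z|-M(w-z)^2\Big).
\]
We have $Mz^2|w-z|\le c_1z^2/4+M^2(w-z)^2/c_1$. So we can fix a small $\eps>0$ such that $\Phi^r\ge c_2(w^2+z^2)$ for some $c_2>0$. Making $\delta$ positive changes $\Phi^r$ by $O(\delta(w^2+z^2))$. A bound of the same form thus holds for small $\delta>0$.

\textbf{Step 3: Misspecified types.} From $\tau(w)/\tau(y)=1-\frac23\delta(w-y)+O(\delta^2)$ we get
\[
G(w)=\int_0^w(w-y)h_2\,dy+\frac{\delta w^3}9+O(\delta^2w^2).
\]
The integrand in $\Phi^m$ is
\[
(w-y)h_2+2\delta(1-w)y(2y-1)=w-y+O(\delta(w+y)).
\]
Any maximizer is therefore $w+O(\delta w)$, and the maximum exceeds the value at $z=w$ by $O(\delta^2w^2)$. It follows that
\[
\Phi^m(w)=\delta w^2\Big(1-\frac{20}9w+\frac43w^2\Big)+O(\delta^2w^2).
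\]
The quadratic has minimum $2/27$. Fix $\delta>0$ so small that $\Phi^m(w)\ge\delta w^2/27$ and Step 2 applies.

\textbf{Step 4: Nearby priors.} Consider any prior within distance $\sigma$ of $f$, and keep $\tau_1$ and $\tau_2$. The functions $h_1,h_2$ are linearly independent, and there are finitely many functions $\psi_z$, all strictly positive. For small $\sigma$, we can thus restore \eqref{eq:currency} for each bidder by changing them by $O(\sigma)$.

Then $\Phi^r$ changes by $O(\sigma(w^2+z^2))$. By \eqref{eq:bounds}, the integrand in $\Phi^m$ is negative for $y>\Gamma^2w$, so $\Phi^m$ changes by $O(\sigma w^2)$. Both remain non-negative for small $\sigma$. \qed

\subsection{Proof of Proposition \ref{prop:general}}

Consider the priors for which, for every bidder, (i) $h_1,\dots,h_K$ are linearly independent, and (ii) $g_{\theta,r}\ne g_{\theta',m}$ for all $\theta,\theta'$. By compactness of $\Theta$, this set is open.

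\textbf{Step 1: Density.} Start from a polynomial prior $f$. Condition (i) holds if the matrix with entries $\int\theta^kf(\theta,e_l,\dots,e_l)\,d\nu(\theta)$ is non-singular. For the symmetric prior proportional to $1+\sum_k\prod_j\theta_j^k$, this matrix is proportional to $(\E_\nu[\theta^k\theta^l]+1/K)_{k,l}$, which is positive definite. The determinant is a polynomial along the segment from $f$ to this prior. So we may assume that $f$ is a polynomial of degree at most $L$, with $L\ge1$, that satisfies (i) for all bidders.

Choose finitely many continuous functions $\psi_l$ on $\Theta$ that are orthonormal in $L^2(\nu)$, are orthogonal to all polynomials of degree at most $L$, and have no common zero. To find them, note that a sufficiently narrow bump of height one at $\theta$, minus its projection on these polynomials, does not vanish at $\theta$. Compactness and orthonormalization then give the family.

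Add $\eps\sum_l\prod_j\psi_l(\theta_j)$ to $f$. For small $\eps>0$ the result is a prior, symmetric if $f$ is, and the $h_k$ are unchanged. The function $\prod_{j\ne i}\psi_l(\theta_j)$ is orthogonal to every $h_k$. Its inner product with the new density at $\theta_i$ is $\eps\psi_l(\theta_i)$, which is non-zero for some $l$. So (ii) holds as well.

\textbf{Step 2: The mechanism.} Bidders report generalized types, and the highest reported interim value wins. Let $\omega$ be the opponents' reported types, with abstention counted as $e_1$. By (i), there are continuous functions $h_k^*$ with $\int h_k^*h_l\,d\nu=\one_{k=l}$. For a report $t'$, define
\[
P^0_{t'}=\begin{cases}y\,\one_{y<w(t')}&\text{if }t'\text{ is rational},\\[2pt]
\sum_kv^kH_k(w(t'))\,h_k^*&\text{if }t'\text{ is misspecified}.\end{cases}
\]
Suppose the opponents report truthfully and payments are $P^0$. A rational type then finds the truth optimal among rational reports and obtains a non-negative payoff. A misspecified type expects exactly zero from every misspecified report. All payoffs are uniformly bounded.

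Now charge $P^0_{t'}(\omega)+M\big(\|g_{t'}\|_2^2-2g_{t'}(\omega)\big)$, where $\|\cdot\|_2$ is the norm of $L^2(\nu)$. The second term adds
\[
M\|g_t\|_2^2-M\|g_t-g_{t'}\|_2^2
\]
to the payoff of type $t$. This amount is largest, and positive, at $t'=t$. By (ii) and compactness, $\|g_t-g_{t'}\|_2$ is bounded away from zero when one of $t,t'$ is rational and the other is misspecified. For large $M$, truth-telling is therefore optimal among all messages, including abstention. The resulting equilibrium is efficient. \qed

\end{document}
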